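\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\S{\mathcal{S}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\E{\mathcal{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Dilations that admit localized wavelets]{Dilations that admit localized orthonormal wavelets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which expansive real matrices occur as the dilation of a localized orthonormal wavelet basis in $L^2(\R^n)$. On the line the dilation must be rational, by Bownik's solution of a problem of Daubechies. We show that this fails in every higher dimension: for instance, $\diag(2,\sqrt2)$ has wavelets in the Schwartz class. We determine the dilations with such wavelets among all diagonal matrices and all matrices with a rational power. For an arbitrary expansive matrix, we prove that compactly supported wavelets exist if and only if its entries are rational and its characteristic polynomial has integer coefficients. The proofs treat spaces of localized vectors as modules over algebras of translations.
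\end{abstract}

\maketitle

\section{Introduction.}
Many useful bases of $L^2(\R^n)$ are produced from a few functions by translation and dilation. Let $A\in GL_n(\R)$ be \textit{expansive}, i.e. let all its eigenvalues have modulus greater than $1$. A finite family $\Psi=(\psi_1,\dots,\psi_L)$ is a \textit{wavelet} for $A$ if the functions
$$
\psi_{j,k,l}(x)=|\det A|^{j/2}\psi_l(A^jx-k),\qquad j\in\Z,\ k\in\Z^n,\ 1\le l\le L,
$$
form an orthonormal basis for $L^2(\R^n)$. Every expansive matrix has a wavelet \cite{DLS}, but these general examples have discontinuous Fourier transforms and decay slowly. One would like $\Psi$ to have compact support, or to be \textit{well localized} in the sense that for some $C,\epsilon>0$,
$$
|\psi_l(x)|+|\hat\psi_l(x)|\le C(1+|x|)^{-n-\epsilon},\qquad 1\le l\le L.
$$
This paper is about the matrices for which that is possible. We put no restriction on the finite number $L$.

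On the line, Auscher \cite{Aus} constructed Schwartz wavelets for every rational dilation factor, and Daubechies \cite{Dau} asked whether an irrational factor can have well localized wavelets. After a partial answer by Chui and Shi \cite{CS}, Bownik \cite{Bow03} proved that it cannot. The corresponding problem in $\R^n$ is among those collected in \cite{BR}. For integer matrices there are constructions in \cite{Bow01} and \cite{BS1}. In the opposite direction, localization is impossible when the lattices $(A^T)^j\Z^n$ have pairwise trivial intersections, see \cite{Bow02} and \cite{BS2}. As for compact support, it is known that a non-integer factor on the line has no multiresolution analysis with one compactly supported orthonormal scaling function, see \cite{CD}. To our knowledge, the matrices with compactly supported wavelets have not been determined before.

Our method comes from R\o ysland \cite{Roy}. He regards the vectors with a given decay property as a module over the algebra generated by the translations. Frames then correspond to projective modules and bases to free ones, and a theorem of Swan \cite{Swan} turns compactly supported dual frames into bi-orthogonal ones. A related use of Hilbert modules is due to Packer and Rieffel \cite{PR}. In our problem every scale has its own lattice, so we must compare modules over different algebras. To construct wavelets, we build the wavelet space as a projective module and prove that it is free. To exclude them, we count the ranks of modules of compactly supported vectors.

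The first main result is that Daubechies' question has a positive answer in every dimension $n\ge2$. Put
$$
J(A)=\{j\in\Z \mid \Z^n\cap (A^T)^j\Z^n\ne\{0\}\}.
$$
We prove in Theorem \ref{classification} that a matrix with a rational power has a well localized wavelet if and only if $J(A)$ generates the group $\Z$. The wavelet can then be chosen in the Schwartz class. The same theorem decides all diagonal matrices. Thus $\diag(2,\sqrt2)$ and $\diag(\sqrt2,\sqrt[3]2)$ have Schwartz wavelets, while $\diag(\sqrt2,\sqrt3)$ and $\diag(2,\pi)$ have no well localized ones. For non-diagonal matrices without a rational power we obtain only necessary conditions, see Remark \ref{open}.

The second main result, Theorem \ref{compact}, covers every expansive matrix in every dimension. It says that $A$ has a compactly supported wavelet if and only if $A$ has rational entries and its characteristic polynomial has integer coefficients.

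\section{Wavelets, lattices and modules.}

\subsection{Wavelets with a real dilation.}
We write $B=A^T$ and $q=|\det A|$, and we fix a Euclidean norm $|\cdot|$ on $\R^n$ and a number $\lambda>1$ such that $|B\xi|\ge\lambda|\xi|$ for all $\xi$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. Lattices have full rank, and $\Lambda^*$ is the dual of the lattice $\Lambda$. Let
$$
\nu_tf(x)=f(x-t),\qquad Df(x)=q^{1/2}f(Ax),
$$
and put
$$
\Gamma_j=A^{-j}\Z^n,\qquad \Lambda_j=\Gamma_j^*=B^j\Z^n,\qquad U_j=B^j\Q^n .
$$
The lattices $\Gamma_i$ and $\Gamma_j$ are commensurable exactly when $A^{i-j}$ is rational. Also, $j\in J(A)$ exactly when $U_0\cap U_j\neq\{0\}$.

Given a wavelet $\Psi$, let $W_j$ be the closed span of the functions $\psi_{j,k,l}$ with $j$ fixed. It is invariant under translation by $\Gamma_j$. We set $V_0=\bigoplus_{j<0}W_j$ and regard $\hat\Psi(\xi)$ as a column vector in $\C^L$. We will use the following result from \cite{CCMW}, see also \cite{HLW}. If $\Psi$ is a wavelet for an expansive real matrix, then for every $\alpha\in\R^n$ and almost every $\xi$,
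\begin{equation}\label{char}
\sum_{j\,:\,\alpha\in\Lambda_j}\big\langle\hat\Psi(B^{-j}\xi),\hat\Psi(B^{-j}(\xi+\alpha))\big\rangle=\delta_{\alpha,0}.
\end{equation}
The case $\alpha=0$ is Calder\'on's formula $\sum_j\|\hat\Psi(B^j\xi)\|^2=1$.

\begin{lemma}\label{orth}
Let $\Psi$ be a wavelet and let $i\ne j$. If $\alpha\cdot t\in\Z$ for every $\alpha\in\Lambda_i\cap\Lambda_j$, then $\nu_tW_j\perp W_i$.
\end{lemma}
\begin{proof}
The set of $t$ with $\nu_tW_j\perp W_i$ is closed and contains $\Gamma_i+\Gamma_j$. The closure of this group is the annihilator of $\Lambda_i\cap\Lambda_j$.
\end{proof}

\subsection{Modules of compactly supported vectors.}
Let $L^2_c$ be the space of compactly supported functions in $L^2(\R^n)$. For a lattice $\Gamma$, the group algebra $\C[\Gamma]$ acts on $L^2_c$ through $\nu$. On the Fourier side this is multiplication of entire functions by trigonometric polynomials, so the module is torsion free. The rank of a submodule $\M$ is the largest number of $\C[\Gamma]$-independent elements in it. We define its \textit{density} by
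$$
\delta(\M)=\operatorname{rank}\M/\covol\Gamma .
$$
Replacing $\Gamma$ by a sublattice multiplies the rank and the covolume by the index, so it does not change the density. The density is monotone and additive on direct sums, and $\delta(D\M)=q\,\delta(\M)$. If $\Psi$ has compact support, then the linear span $\W_j$ of the functions $\psi_{j,k,l}$ with $j$ fixed is free of rank $L$ over $\C[\Gamma_j]$. Hence $\delta(\W_j)=Lq^j$.

\begin{lemma}\label{closure}
Two $\C[\Gamma]$-modules $\M'\subset\M\subset L^2_c$ with the same finite density have the same closure in $L^2(\R^n)$.
\end{lemma}
\begin{proof}
Let $f\in\M$. There is a nonzero trigonometric polynomial $p$ for $\Gamma$ such that $p\hat f$ is the Fourier transform of an element of $\M'$. The Fourier transform of the closure of $\M'$ is stable under multiplication by continuous $\Gamma^*$-periodic functions, so it contains $|p|^2(|p|^2+\epsilon)^{-1}\hat f$. This tends to $\hat f$ as $\epsilon\to0$, because $p\neq0$ almost everywhere.
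\end{proof}

\subsection{Projective modules of smooth vectors.}\label{smooth}
In this subsection and in Subsection \ref{construction} we work on the Fourier side, where $Df(\xi)=q^{-1/2}f(B^{-1}\xi)$. Let $\tau_\alpha f(\xi)=f(\xi-\alpha)$. We identify bounded functions with multiplication operators, and projections are always orthogonal. For a subgroup $U\subset\R^n$, let $\B(U)$ be the $*$-algebra of finite sums
$$
\sum_{\alpha\in U}a_\alpha\tau_\alpha,\qquad a_\alpha\in C_c^\infty(\R^n).
$$
Then $D\B(U)D^{-1}=\B(BU)$. Finitely many elements of $\B(U_j)$ always lie in $\B(\Lambda)$ for some lattice $\Lambda\subset U_j$.

For a lattice $\Lambda$, the space $\S=C_c^\infty(\R^n)$ is a module over $C^\infty(\R^n/\Lambda)$ with the hermitian form
$$
\langle f,g\rangle_\Lambda(\xi)=\sum_{\alpha\in\Lambda}f(\xi+\alpha)\overline{g(\xi+\alpha)} .
$$
A projection $Q\in\B(\Lambda)$ acts on each space $\ell^2(\xi+\Lambda)$ as a projection with finitely many nonzero entries, depending smoothly on $\xi$. The ranges form a vector bundle over the torus $\R^n/\Lambda$, and $Q\S$ is the projective module of its smooth sections. We call $Q$ \textit{free over} $\Lambda$ if this module is free. By the Gram--Schmidt process, this means that there are $f_1,\dots,f_r\in\S$ with
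$$
\langle f_a,f_b\rangle_\Lambda=\delta_{a,b},\qquad Qf=\sum_a\langle f,f_a\rangle_\Lambda f_a .
$$
In that case the functions
\begin{equation}\label{onb}
(\covol\Lambda)^{-1/2}e^{-2\pi i\gamma\cdot\xi}f_a(\xi),\qquad\gamma\in\Lambda^*,\ 1\le a\le r,
\end{equation}
form an orthonormal basis for the range of $Q$ in $L^2(\R^n)$.

Passing to a lattice $\Lambda'\supset\Lambda$ multiplies the rank of the bundle by $[\Lambda':\Lambda]$, and it preserves freeness. Indeed, the functions $[\Lambda':\Lambda]^{-1/2}e^{2\pi i\gamma\cdot\xi}f_a$, where $\gamma$ runs through representatives of $\Lambda^*/(\Lambda')^*$, are orthonormal for $\langle\cdot,\cdot\rangle_{\Lambda'}$, and there is the right number of them. We say that a projection is \textit{free in} $\B(U_j)$ if it is free over some lattice in $U_j$. Finite orthogonal sums of such projections are free, and so are their conjugates by any $\tau_v$, $v\in\R^n$. Conjugation by $D$ takes free projections in $\B(U_j)$ to free projections in $\B(U_{j+1})$.

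The next lemma plays the part that Swan's theorem has in \cite{Roy}.

\begin{lemma}\label{cancel}
Let $Q\in\B(U_j)$ be a projection, and let $F_1,\dots,F_s$ be free in $\B(U_j)$. If $Q+F_1+\dots+F_s$ is a free projection in $\B(U_j)$, then so is $Q$.
\end{lemma}
\begin{proof}
If a sum of projections is a projection, then the summands are mutually orthogonal. So over a suitable lattice in $U_j$ the bundle of $Q$ is stably trivial. We may assume that $Q\neq0$, and we enlarge the lattice until the rank is at least $n$. A stably trivial complex vector bundle of rank at least $n/2$ over an $n$-dimensional finite complex is trivial, see \cite[Chapter 9]{Hus}. A continuous trivialization can be approximated by a smooth one.
\end{proof}

\begin{lemma}\label{cover}
For every compact set $O\subset\R^n$ and every $j$, there is a free projection $P\in\B(U_j)$ with $P\ge\one_O$.
\end{lemma}
\begin{proof}
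Choose a lattice $\Lambda\subset U_j$ such that the sets $O+\alpha$, $\alpha\in\Lambda$, are disjoint. The open set $\R^n\setminus\bigcup_{\alpha\ne0}(O+\alpha)$ meets every coset of $\Lambda$. By compactness of the torus, it contains the support of a function $u\ge0$ in $\S$ with $\langle u,u\rangle_\Lambda>0$ everywhere. Put $\mu=\langle u,u\rangle_\Lambda^{-1/2}u$. Then $\mu=1$ on $O$ and $\mu=0$ on the other translates of $O$. Hence $Pf=\langle f,\mu\rangle_\Lambda\mu$ fixes every function supported in $O$.
\end{proof}

\section{Well localized wavelets.}

\subsection{A construction.}\label{construction}
Cutting the frequency space into concentric shells gives an orthogonal decomposition with sharp edges. As in Meyer's wavelet, see \cite{Dau}, an edge between two scales can be smoothed by rotating it against a second edge of the opposite orientation. The two edges must differ by a translation that is available to both scales. We create the second edge by placing a translated copy of the whole enclosed ball inside a much larger shell. Then a single common translation vector is enough.

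\begin{theorem}\label{existence}
Suppose that $A^m$ is rational for some $m\ge1$ and that $J(A)$ generates $\Z$. Then $A$ has a wavelet with $\hat\psi_l\in C_c^\infty(\R^n\setminus\{0\})$ for every $l$.
\end{theorem}
\begin{proof}
Since $J(A)=-J(A)$, there are integers $0=j_0,j_1,\dots,j_N=1$ with $j_i-j_{i-1}\in J(A)$. Each $\Q$-vector space $U_{j_{i-1}}\cap U_{j_i}$ is then nonzero. It is invariant under $B^m$, because $B^mU_j=U_j$ for all $j$.

We will define several objects indexed by $1\le i\le N$. They are extended to all $i\in\Z$ by the following rule. When $i$ increases by $N$, the integer $j_i$ increases by $1$, sets and vectors are multiplied by $B$, functions are composed with $B^{-1}$, and operators are conjugated by $D$.

\textit{Shells.} Choose $1=r_1<r_1'<r_2<\dots<r_N<r_N'<\lambda$. Let $O_i$ and $O_i'$ be the closed balls about $0$ with radii $r_i$ and $r_i'$. Since $O_{N+1}=BO_1$ contains the ball of radius $\lambda$, the sets
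$$
C_i=O_i'\setminus O_i,\qquad S_i=O_{i+1}\setminus O_i',\qquad i\in\Z,
$$
form a partition of $\R^n\setminus\{0\}$. Every line through $0$ meets the interior of every $S_i$.

\textit{Copies of the balls.} For $1\le i\le N$, Lemma \ref{cover} gives free projections $\tilde P_i\in\B(U_{j_{i-1}})$ and $\tilde P_i'\in\B(U_{j_i})$ that dominate $\one_{O_i'}$. Their ranges consist of functions supported in some ball of radius $\varrho$ about $0$. Choose $w_i\in U_{j_{i-1}}\cap U_{j_i}$ in the interior of $S_{i-1}$. For a large integer $k\ge2$ put
$$
v_i=B^{km}w_i\in U_{j_{i-1}}\cap U_{j_i},\qquad M=kmN .
$$
Since $B$ is expansive, we can take $k$ so large that the ball $K_i$ with centre $v_i$ and radius $\varrho$ lies in $B^{km}S_{i-1}=S_{i-1+M}$ for $1\le i\le N$. Let $P_i=\tau_{v_i}\tilde P_i\tau_{-v_i}$ and $P_i'=\tau_{v_i}\tilde P_i'\tau_{-v_i}$. For all $i\in\Z$, these are free in $\B(U_{j_{i-1}})$ and $\B(U_{j_i})$ respectively, and
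\begin{equation}\label{sandwich}
\one_{O_i'+v_i}\le P_i,\,P_i'\le\one_{K_i}\le\one_{S_{i-1+M}} .
\end{equation}
As $M\ge2$, the set $K_i$ is disjoint from $O_{i+1}'$ and from $K_{i+1}$.

\textit{Rotations.} Choose smooth real functions $g_i,h_i$ with $g_i^2+h_i^2=1$, such that $h_i=1$ on $O_i$, while $g_i=1$ outside a compact subset of the interior of $O_i'$. Let $Y_i$ be the projection onto
$$
\{h_if+\tau_{v_i}(g_if)\mid f\in L^2(C_i)\}\subset L^2(C_i)\oplus L^2(C_i+v_i),
$$
and define
$$
X_i=\one_{O_i}+Y_i-\one_{O_i'+v_i}.
$$
Here $\one_{O_i}+Y_i$ is the range projection of the isometry $f\mapsto h_if+\tau_{v_i}(g_if)$ on $L^2(O_i')$. Multiplying this isometry by its adjoint gives
$$
X_i=h_i^2-\tau_{v_i}h_i^2\tau_{-v_i}+\tau_{v_i}g_ih_i+g_ih_i\tau_{-v_i}\in\B(\Z v_i).
$$
Consider also the operator
$$
Z_i=g_i+\tau_{v_i}(g_i-1)\tau_{-v_i}+h_i\tau_{-v_i}-\tau_{v_i}h_i\in 1+\B(\Z v_i).
$$
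For $f\in L^2(O_i')$ it sends $f$ to $g_if-\tau_{v_i}(h_if)$, and it sends $\tau_{v_i}f$ to $h_if+\tau_{v_i}(g_if)$. It is the identity on functions that vanish on $O_i'\cup(O_i'+v_i)$. So $Z_i$ is unitary, and it conjugates $\one_{O_i'+v_i}$ to $\one_{O_i}+Y_i$. By \eqref{sandwich} it fixes the ranges of $P_i-\one_{O_i'+v_i}$ and $P_i'-\one_{O_i'+v_i}$ pointwise. Therefore
\begin{equation}\label{conj}
Z_iP_iZ_i^*=X_i+P_i,\qquad Z_iP_i'Z_i^*=X_i+P_i'.
\end{equation}
The operator $Z_i$ preserves $\S$ and the form $\langle\cdot,\cdot\rangle_\Lambda$ whenever $v_i\in\Lambda$. Hence the two projections in \eqref{conj} are free, in $\B(U_{j_{i-1}})$ and $\B(U_{j_i})$ respectively.

\textit{A decomposition of the identity.} We start from $1=\sum_i\one_{C_i}+\sum_i\one_{S_i}$. Using \eqref{sandwich}, we split $\one_{S_{i-1+M}}$ into the four projections
$$
\one_{S_{i-1+M}}-P_i,\qquad P_i-\one_{O_i'+v_i},\qquad\one_{O_i+v_i},\qquad\one_{C_i+v_i}.
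$$
We add the last of these to $\one_{C_i}$, and split the sum into $Y_i$ and $\one_{C_i}+\one_{C_i+v_i}-Y_i$. We now have five sequences of projections, all mutually orthogonal and with total sum $1$. We regroup them by setting
\begin{align*}
Q_i={}&(\one_{S_i}-P_{i+1-M})+(P_{i+1}-\one_{O_{i+1}'+v_{i+1}})+Y_{i+1}\\
&+\one_{O_i+v_i}+(\one_{C_i}+\one_{C_i+v_i}-Y_i).
\end{align*}
Thus the $Q_i$ are mutually orthogonal projections with $\sum_{i\in\Z}Q_i=1$ and $Q_{i+N}=DQ_iD^{-1}$. The functions in the range of $Q_i$ are supported in a fixed compact subset of $\R^n\setminus\{0\}$. Since $\one_{S_i}+\one_{C_i}=\one_{O_{i+1}}-\one_{O_i}$, the sharp edges cancel:
\begin{equation}\label{formula}
Q_i=X_{i+1}-X_i+P_{i+1}-P_{i+1-M}.
\end{equation}
All four terms lie in $\B(U_{j_i})$. For the first two this holds because $v_i,v_{i+1}\in U_{j_i}$. The last one is $D^{-km}P_{i+1}D^{km}$, and $B^{-km}U_{j_i}=U_{j_i}$.

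\textit{Freeness.} We rewrite \eqref{formula} as
$$
Q_i+P_{i+1-M}+(X_i+P_i')=(X_{i+1}+P_{i+1})+P_i' .
$$
By \eqref{conj}, each of the four terms other than $Q_i$ is a free projection in $\B(U_{j_i})$. The two terms on the right are supported in the disjoint sets $O_{i+1}'\cup K_{i+1}$ and $K_i$, so their sum is a free projection. Lemma \ref{cancel} shows that $Q_i$ is free in $\B(U_{j_i})$.

Finally, let $Q=\sum_{i=1}^ND^{-j_i}Q_iD^{j_i}$. The conjugates $D^jQD^{-j}$, $j\in\Z$, contain every $Q_i$ exactly once, so they are mutually orthogonal and sum to $1$. Moreover $Q$ is free in $\B(\Q^n)$, and hence over $r^{-1}\Z^n$ for some integer $r\geq1$. By \eqref{onb} there are $\phi_1,\dots,\phi_L$ with $\hat\phi_l\in C_c^\infty(\R^n\setminus\{0\})$ such that the functions $D^j\nu_\gamma\phi_l$, with $j\in\Z$ and $\gamma\in r\Z^n$, form an orthonormal basis for $L^2(\R^n)$. Then $\psi_l(x)=r^{n/2}\phi_l(rx)$ is the required wavelet.
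\end{proof}

\subsection{Two obstructions.}
The first part of the next proof adapts the one-dimensional argument of \cite{CS} and \cite{Bow03}.

\begin{proposition}\label{obstruction}
Let $n\ge2$ and suppose that $A$ has a well localized wavelet. Then:
\begin{enumerate}
\item $J(A)$ generates $\Z$.
\item The groups $\Lambda_0\cap\Lambda_j$, $j\ne0$, together span $\R^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\hat\Psi$ is H\"older continuous. By continuity, the finite partial sums in Calder\'on's formula are at most $1$ everywhere, and so $\hat\Psi(0)=0$. With the decay at infinity, this shows that Calder\'on's series converges locally uniformly on $\R^n\setminus\{0\}$.

Suppose that $J(A)\subset d\Z$ with $d\ge2$. If $d\nmid j$, then $\nu_tW_j\perp W_0$ for all $t\in\R^n$ by Lemma \ref{orth}. Hence $\|\hat\Psi(\xi)\|\,\|\hat\Psi(B^{-j}\xi)\|=0$ for all $\xi$. The continuous functions
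$$
\sigma_c(\xi)=\sum_{j\equiv c\ (\mathrm{mod}\ d)}\|\hat\Psi(B^j\xi)\|^2,\qquad c\in\Z/d\Z,
$$
on $\R^n\setminus\{0\}$ thus have sum $1$ and pairwise products $0$. As $\R^n\setminus\{0\}$ is connected, one of them is identically $1$ and the others vanish. This contradicts $\sigma_{c+1}(\xi)=\sigma_c(B\xi)$.

Now suppose that the groups in (2) lie in a proper subspace, and let $\Theta$ be its intersection with $\Z^n$. If $\alpha\in\Z^n\setminus\Theta$, only the term $j=0$ occurs in \eqref{char}, so $\hat\Psi(\xi)\perp\hat\Psi(\xi+\alpha)$ for all $\xi$. The continuous matrix function
$$
H(\xi)=\sum_{\alpha\in\Theta}\hat\Psi(\xi+\alpha)\hat\Psi(\xi+\alpha)^*
$$
therefore satisfies $H(\xi)H(\xi+\beta)=0$ for $\beta\in\Z^n\setminus\Theta$. Orthonormality of the integer translates of $\Psi$ gives $\sum_{\beta\in\Z^n/\Theta}H(\xi+\beta)=I_L$. It follows that $H(\xi)$ is a projection, so its rank is constant. But $L$ is not an infinite sum of equal integers.
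\end{proof}

\begin{theorem}\label{classification}
Let $n\ge2$, and suppose that the expansive matrix $A$ is diagonal or has a rational power. The following conditions are equivalent:
\begin{enumerate}
\item $A$ has a well localized wavelet.
\item $A$ has a wavelet whose Fourier transforms are smooth and compactly supported.
\item Some positive power of $A$ is rational, and $J(A)$ generates $\Z$.
\end{enumerate}
For $A=\diag(a_1,\dots,a_n)$, condition {\rm(3)} says that each $a_i$ has a least exponent $m_i\geq1$ with $a_i^{m_i}\in\Q$, and that $\gcd(m_1,\dots,m_n)=1$.
\end{theorem}
\begin{proof}
Theorem \ref{existence} shows that (3) implies (2), and (2) clearly implies (1). Assume (1). Then $J(A)$ generates $\Z$ by Proposition \ref{obstruction}. If $A$ is diagonal and some $a_i$ has no rational power, then the $i$-th coordinate vanishes on every $\Lambda_0\cap\Lambda_j$ with $j\ne0$, contrary to the same proposition. So (3) holds. The last statement follows from $J(A)=\bigcup_im_i\Z$.
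\end{proof}

In particular, $\diag(2,\dots,2,\sqrt2)$ has a Schwartz wavelet for every $n\ge2$. Its determinant is irrational, so no change of coordinates makes it a rational matrix.

\section{The compactly supported vectors in $V_0$.}
The spaces $W_j$ with $j<0$ have total density $\sum_{j<0}Lq^j=L/(q-1)$. That $V_0$ has finite dimension per unit volume is also the starting point of Lemari\'e-Rieusset's work \cite{Lem} on dyadic wavelets. We need a stronger statement: modules over incommensurable lattices cannot share any of this density. Write $e_t(\xi)=e^{-2\pi it\cdot\xi}$.

\begin{lemma}\label{exp}
Let $\F$ be a field of meromorphic functions on $\C^n$ that is finitely generated over $\C$. There is a countable subgroup $T\subset\R^n$ such that $e_{s_1},\dots,e_{s_p}$ are linearly independent over $\F$ whenever $s_1,\dots,s_p$ are distinct modulo $T$.
\end{lemma}
\begin{proof}
For a finite-dimensional $\Q$-subspace $T\subset\R^n$, let $\F_T$ be generated over $\F$ by the $e_t$ with $t\in T$. Distinct characters are linearly independent, so $\trdeg(\F_T/\C)\ge\dim T$. Hence
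$$
\dim T-\trdeg(\F_T/\F)\le\trdeg(\F/\C).
$$
Choose $T$ to make the left side maximal. If $b_1,\dots,b_r$ are $\Q$-independent modulo $T$, then adjoining them to $T$ must raise the transcendence degree by $r$. So $e_{b_1},\dots,e_{b_r}$ are algebraically independent over $\F_T$. Given $s_1,\dots,s_p$, we can choose such $b_1,\dots,b_r$ with every $s_i$ in $T+\sum_a\Z b_a$. If the $s_i$ are distinct modulo $T$, then the $e_{s_i}$ are nonzero $\F_T$-multiples of distinct Laurent monomials in the $e_{b_a}$.
\end{proof}

\begin{theorem}\label{density}
Let $\Psi$ be a wavelet, and let $\Gamma^1,\dots,\Gamma^p$ be pairwise incommensurable lattices. For each $c$, let $\M_c\subset V_0\cap L^2_c$ be a $\C[\Gamma^c]$-module. Then
$$
\delta(\M_1)+\dots+\delta(\M_p)\le\frac L{q-1}.
$$
\end{theorem}
\begin{proof}
We may assume that each $\M_c$ is free with a finite basis $f_{c,1},\dots,f_{c,r_c}$. Let $G$ be the closure of the diagonal image of $\R^n$ in the compact group
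$$
\prod_{c}\R^n/\Gamma^c\times\prod_{j\in\Z}\R^n/\Gamma_j .
$$
Let $((s_c),(t_j))$ be a random element of $G$, distributed according to Haar measure. Each coordinate is uniformly distributed on its torus. The spaces $\nu_{t_j}W_j$ are mutually orthogonal, and $\nu_{s_c}\M_c\perp\nu_{t_j}W_j$ for $j\ge0$. Indeed, these are closed conditions, and they hold on the diagonal.

We first show that the spaces $\nu_{t_j}W_j$ almost surely span $L^2(\R^n)$. For $f\in L^2(\R^n)$, Plancherel's theorem gives
$$
\mathbb E\sum_{k,l}|\langle f,\nu_{t_j}\psi_{j,k,l}\rangle|^2=q^j\sum_l\int_{\R^n}|\langle f,\nu_tD^j\psi_l\rangle|^2dt=\int|\hat f(\xi)|^2\|\hat\Psi(B^{-j}\xi)\|^2d\xi .
$$
The sum over $j$ is $\|f\|^2$ by Calder\'on's formula. So Bessel's inequality is almost surely an equality for $f$, and hence for a countable dense set of $f$. In particular, almost surely every $\nu_{s_c}\M_c$ lies in $V=\bigoplus_{j<0}\nu_{t_j}W_j$.

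Next we show that the sum of the spaces $\nu_{s_c}\M_c$ is almost surely direct. Let $\F$ be generated by the entire functions $\hat f_{c,a}$ and by the $e_\gamma$ with $\gamma\in\bigcup_c\Gamma^c$. Take $T$ from Lemma \ref{exp}, and enlarge it to a countable group containing every $\Gamma^c$. A relation $\sum_c\nu_{s_c}g_c=0$ with $g_c\in\M_c$ gives $\sum_ce_{s_c}\hat g_c=0$ with $\hat g_c\in\F$. So it suffices to prove that $s_c-s_{c'}\notin T$ almost surely for $c\ne c'$.

Let $\Delta$ be the diagonal image of $\R^n$ in $\R^n/\Gamma^c\times\R^n/\Gamma^{c'}$. The pair $(s_c,s_{c'})$ is Haar distributed on $\overline\Delta$, and the condition $s_c-s_{c'}\in T$ describes countably many cosets of $\Delta$. If the $\sigma$-compact subgroup $\Delta$ had positive measure in $\overline\Delta$, it would be open, and hence compact. By the open mapping theorem, $\R^n/(\Gamma^c\cap\Gamma^{c'})$ would then be compact. This is false, since the lattices are incommensurable. So $\Delta$ is a null set.

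Now let $K$ be a large cube. The number of functions $\nu_{s_c+\gamma}f_{c,a}$, $\gamma\in\Gamma^c$, that are supported in $K$ is at least $(\sum_c\delta(\M_c)-o(1))|K|$, uniformly in the $s_c$. Almost surely they are linearly independent elements of $V$. On the other hand, if $u_1,\dots,u_r\in V$ are orthonormal and supported in $K$, then
$$
r=\sum_{j<0}\sum_{k,l}\sum_a|\langle u_a,\nu_{t_j}\psi_{j,k,l}\rangle|^2\le\sum_{j<0}\sum_{k,l}\int_K|\nu_{t_j}\psi_{j,k,l}|^2 .
$$
The right side has expectation $\sum_{j<0}Lq^j|K|=L|K|/(q-1)$. Divide by $|K|$ and let the cube grow.
\end{proof}

\section{Compactly supported wavelets.}

\subsection{Rational powers.}
The first step uses only the support of the Fourier transform.

\begin{proposition}\label{power}
If $A$ has a wavelet with $\hat\Psi(\xi)\ne0$ for almost every $\xi$, then some positive power of $A$ is rational.
\end{proposition}
\begin{proof}
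Put
$$
\sigma(\eta)=\sum_{i\ge0}\|\hat\Psi(B^i\eta)\|^2,\qquad\rho(\eta)=\|\hat\Psi(\eta)\|^2/\sigma(\eta).
$$
Almost everywhere we have $0<\sigma\le1$ and $\sigma(B\eta)=(1-\rho(\eta))\sigma(\eta)$, so $\rho<1$. Also $\sigma(B^N\eta)\to0$, since it is the tail of a convergent series. Hence
\begin{equation}\label{diverge}
\sum_{N\ge0}\rho(B^N\eta)=\infty\quad\text{for almost every }\eta .
\end{equation}

Take a Hilbert space with an orthonormal basis $\varepsilon_{j,\omega}$, indexed by $j\le0$ and $\omega\in\R^n/\Lambda_j$, and define
$$
\Phi(\eta)=\sum_{j\le0}\hat\Psi(B^{-j}\eta)\otimes\varepsilon_{j,\eta+\Lambda_j}.
$$
Then $\|\Phi(\eta)\|^2=\sigma(\eta)$. By \eqref{char}, $\Phi(\eta)\perp\Phi(\eta+\alpha)$ almost everywhere if $\alpha\notin\bigcup_{j\ge1}\Lambda_j$. Call a set $S\subset\Z^n$ \textit{sparse} if no difference of two distinct elements of $S$ lies in $\bigcup_{j\ge1}\Lambda_j$. For such a set and almost every $\xi$, the vectors $\Phi(\xi+k)/\|\Phi(\xi+k)\|$, $k\in S$, are orthonormal. Projecting them onto the $L$-dimensional space $\C^L\otimes\varepsilon_{0,\xi+\Z^n}$ gives
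\begin{equation}\label{sparse}
\sum_{k\in S}\rho(\xi+k)\le L .
\end{equation}

Suppose that no positive power of $A$ is rational. Then each group $\Z^n\cap\Lambda_j$, $j\ge1$, lies in a hyperplane. Let $\E$ be the unit ball, and let $I_N$ be the set of $k\in\Z^n$ for which $k+[0,1)^n$ meets $B^N\E$. Below, $c$, $c'$ and $C$ are constants independent of $N\ge0$ and $j$. Since $B^N\E\supset\lambda^N\E$, we have $I_N-I_N\subset cB^N\E$. This set contains a nonzero point of $\Lambda_j$ only if $j\le N+C$.

Fix $j\geq1$, and choose a standard basis vector $e$ outside a hyperplane that contains $\Z^n\cap\Lambda_j$. The translates of $\Z^n\cap\Lambda_j\cap cB^N\E$ by $te$, for integers $0\le t\le\lambda^N$, are disjoint. They lie in $\Z^n\cap c'B^N\E$, which has at most $Cq^N$ points. So $\Z^n\cap\Lambda_j\cap cB^N\E$ has at most $Cq^N\lambda^{-N}$ points.

Join two distinct elements of $I_N$ if their difference lies in $\bigcup_{j\ge1}\Lambda_j$. By the last two paragraphs, all degrees in this graph are at most $C(N+1)q^N\lambda^{-N}$. A greedy colouring thus splits $I_N$ into at most $C(N+1)q^N\lambda^{-N}+1$ sparse sets. Integrating \eqref{sparse} over $\xi\in[0,1)^n$, we obtain
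$$
\int_\E\rho(B^N\eta)\,d\eta=q^{-N}\int_{B^N\E}\rho\le L\big(C(N+1)\lambda^{-N}+q^{-N}\big).
$$
The right side is summable in $N$, which contradicts \eqref{diverge}.
\end{proof}

\begin{remark}\label{open}
By Proposition \ref{power}, a matrix without a rational power has no wavelet with exponential decay. We do not know whether such a matrix can have a well localized wavelet when it satisfies both conditions of Proposition \ref{obstruction}.
\end{remark}

\begin{lemma}\label{denominators}
Let $R\in GL_n(\Q)$. The elements of the groups $R^a\Z^n\cap R^{-b}\Z^n$, for all $a,b\ge0$, have a common denominator.
\end{lemma}
\begin{proof}
For all but finitely many primes $p$ we have $R\in GL_n(\Z_p)$, and then $p$ divides no denominator. For each remaining prime, write $\Q_p^n=E\oplus E'$ with $R$-invariant summands, where the eigenvalues have $p$-adic absolute value at most $1$ on $E$ and greater than $1$ on $E'$. The powers $R^a$ are bounded on $E$, and the powers $R^{-b}$ are bounded on $E'$. So both components of a vector in $R^a\Z^n\cap R^{-b}\Z^n$ are bounded independently of $a$ and $b$.
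\end{proof}

\subsection{The classification.}
The sufficiency in the next theorem is a Haar construction with several tiles, of a kind that is well known, see \cite{GM} and \cite{FW}. The new assertion is the necessity.

\begin{theorem}\label{compact}
Let $n\ge1$. An expansive matrix $A\in GL_n(\R)$ has a compactly supported wavelet if and only if its entries are rational and its characteristic polynomial has integer coefficients.
\end{theorem}
\begin{proof}
Let $\Psi$ be a compactly supported wavelet. Its Fourier transforms are entire and nonzero, so by Proposition \ref{power} there is a least $m\ge1$ such that $A^m$ is rational. Then $\Gamma_i$ and $\Gamma_j$ are commensurable exactly when $i\equiv j\pmod m$.

\textit{Additional translations.} Put $R=B^m$. Each $\Lambda_c\cap\Q^n$ is finitely generated, so there is an integer $N_0\geq1$ with $N_0(\Lambda_c\cap\Q^n)\subset\Z^n$ for $0\le c<m$. Let $\alpha\in\Lambda_{-bm}\cap\Lambda_i$, where $b\ge1$ and $i=am+c$ with $a\geq0$ and $0\le c<m$. Then $\alpha$ is rational and $R^{-a}\alpha\in\Lambda_c\cap\Q^n$. Hence $N_0\alpha\in R^a\Z^n\cap R^{-b}\Z^n$. By Lemma \ref{denominators}, all such $\alpha$ have a common denominator $N_1$. With $\Gamma=N_1\Z^n$, Lemma \ref{orth} gives
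\begin{equation}\label{extra}
\nu_\gamma W_{-bm}\subset V_0\qquad\text{for all }\gamma\in\Gamma,\ b\ge1 .
\end{equation}

\textit{Integrality.} By \eqref{extra}, the module generated by $\psi_{-bm,0,1}$ over the lattice $\Gamma+A^{bm}\Z^n$ lies in $V_0$. Theorem \ref{density} shows that this lattice has covolume at least $(q-1)/L$. So it contains $\Gamma$ with an index that is bounded in $b$, and the matrices $A^{bm}$ have a common denominator. It follows that $\sum_{b\ge0}A^{bm}\Z^n$ is a lattice, and $A^m$ maps it into itself. Thus the characteristic polynomial of $A^m$ has integer coefficients. An integer multiple of this lattice gives a lattice $\Gamma'\subset\Gamma$ with $A^m\Gamma'\subset\Gamma'$.

\textit{Rationality.} It remains to prove that $m=1$. Let $\M$ be the $\C[\Gamma']$-module generated by the spaces $\W_{-bm}$, $b\ge1$. It lies in $V_0$ by \eqref{extra}. We apply Theorem \ref{density} to $\M$ together with the modules $\bigoplus_{b=1}^{b_0}\W_{c-bm}$ for $0<c<m$, the latter over the lattices $\bigcap_{b=1}^{b_0}\Gamma_{c-bm}$. Letting $b_0\to\infty$, we find
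$$
\delta(\M)\le\frac L{q-1}-\sum_{j<0,\ m\nmid j}Lq^j=\frac L{q^m-1}.
$$
Equivalently, $\delta(D^m\M)=q^m\delta(\M)\le\delta(\M)+L$. On the other hand, $D^m\M$ is the module over $A^{-m}\Gamma'\supset\Gamma'$ generated by the spaces $\W_{-bm}$, $b\ge0$. So it contains the orthogonal sum $\M\oplus\W_0$, which has density $\delta(\M)+L$. The two densities are therefore equal, and Lemma \ref{closure} gives $D^m\overline\M=\overline\M\oplus W_0$. By induction,
\begin{equation}\label{chain}
D^{bm}\overline\M=\overline\M\oplus W_0\oplus W_m\oplus\dots\oplus W_{(b-1)m},\qquad b\ge1 .
\end{equation}
The union of these spaces contains the translates of $\psi_{-m,0,1}$ by the dense group $\bigcup_bA^{-bm}\Gamma'$. The Fourier transform of $\psi_{-m,0,1}$ is nonzero almost everywhere, so the union is dense in $L^2(\R^n)$. But if $m\ge2$, then $W_1$ is orthogonal to the right side of \eqref{chain} for every $b$. Hence $m=1$.

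\textit{Sufficiency.} Suppose that $A$ is rational with integer characteristic polynomial. By the Cayley--Hamilton theorem, the lattice $\Gamma=\sum_{i=0}^{n-1}A^i\Z^n\supset\Z^n$ satisfies $A\Gamma\subset\Gamma$. Let $\mathcal D$ be a set of representatives for $\Gamma/A\Gamma$, and let
$$
\Omega=\Big\{\sum_{i\ge1}A^{-i}d_i \ \Big|\  d_i\in\mathcal D\Big\}.
$$
This set is compact, $A\Omega=\Omega+\mathcal D$, and $\Omega+\Gamma=\R^n$, see \cite{GM}. Put $S(x)=\{\gamma\in\Gamma\mid x\in\Omega+\gamma\}$, and call the level sets of $S$ with positive measure \textit{cells}. The cells are bounded and cover almost all of $\R^n$. The group $\Z^n$ permutes them freely with finitely many orbits. We have $\gamma\in S(x)$ if and only if $A\gamma+d\in S(Ax)$ for some $d\in\mathcal D$. So, up to a null set, each cell is a finite union of images of cells under $A^{-1}$.

Let $\V$ be the space of $L^2$-functions that are constant on cells. Then $\V\subset D\V$. The union of the spaces $D^j\V$ is dense, since the diameters of the dilated cells tend uniformly to $0$ as $j\to\infty$. Their intersection is $\{0\}$, since the measures tend uniformly to infinity as $j\to-\infty$. The space $D\V\ominus\V$ is an orthogonal sum of finite-dimensional spaces, one supported in each cell. Choosing an orthonormal basis in one of these spaces from each $\Z^n$-orbit, we obtain a compactly supported wavelet.
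\end{proof}

As a consequence, the theorem of \cite{Roy} supplies scaling functions for every compactly supported wavelet. For dyadic wavelets on the line, compactly supported scaling functions were obtained in \cite{Lem}.

\begin{corollary}
Let $\Psi$ be a compactly supported wavelet for an expansive real matrix $A$. There is a lattice $\Gamma\subset\Z^n$ with $A\Gamma\subset\Gamma$, and there are two finite families in $V_0\cap L^2_c$ whose $\Gamma$-translates form bi-orthogonal dual frames for $V_0$.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{compact} gives a lattice $\Gamma\subset\Z^n$ with $A\Gamma\subset\Gamma$. It lies in $\Gamma_j$ for all $j\ge0$, so $V_0$ is $\Gamma$-invariant. The projection $P$ onto $V_0$ preserves $L^2_c$, because the functions $\psi_{j,k,l}$ with $j\ge0$ have supports of bounded diameter. Thus $\M=V_0\cap L^2_c$ is dense in $V_0$, and it has finite rank by Theorem \ref{density}.

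Let $F$ be a fundamental parallelepiped for $\Gamma$, so that $L^2_c=\C[\Gamma]\otimes L^2(F)$. A maximal independent family in $\M$ lies in $\C[\Gamma]\otimes X$ for some finite-dimensional $X\subset L^2(F)$. The quotient of $L^2_c$ by this submodule is torsion free, so $\M\subset\C[\Gamma]\otimes X$. If $x_1,\dots,x_d$ is an orthonormal basis for $X$, then the $\Gamma$-translates of the compactly supported functions $Px_1,\dots,Px_d$ form a Parseval frame for $V_0$. By \cite[Theorem 4.2]{Roy}, a shift-invariant space with compactly supported dual frame generators has compactly supported bi-orthogonal generators.
\end{proof}

\end{document}
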